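\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theoremIntro}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cJ}{\mathcal J}
\newcommand{\sV}{\mathsf V}\newcommand{\sW}{\mathsf W}

\begin{document}
\title{Convex billiards as a model of computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every partial recursive function is computed by the billiard in a smooth strictly convex planar table, which can be chosen arbitrarily $C^\infty$-close to a circle. The input and the output are rational slopes of rays through a fixed point, and the computation is performed by a single trajectory. The Turing complete planar tables known so far have obstacles and singular boundary points. We also show that, for every finite $r$, a strictly convex table of class $C^r$ can execute a given reversible Turing machine on all tapes with a fixed number of reflections per step.
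\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Moore \cite{Mo} that a mechanical system with few degrees of freedom can carry out an arbitrary algorithm. Its long-term behaviour is then unpredictable for logical reasons, however precisely the initial state is known. Such systems are usually built like machines, with a separate component for each instruction, and it is natural to ask whether computation also occurs in classical families that leave no room for components. Birkhoff billiards are a severe test. A smooth strictly convex table has a single wall, is described by one function of one variable, and always has many caustics \cite{La}.

In this work we show that these billiards compute. Our starting point is an idea of Gonz\'alez-Prieto, Miranda and Peralta-Salas \cite{GMP}. They thicken the state graph of a reversible Turing machine, replacing each vertex by a cross-section and each edge by a flow tube. Determinism keeps the tubes disjoint where they start, reversibility keeps them disjoint where they end, and one passage through the network evaluates the function. We carry out this thickening in the phase space of a billiard. The tubes become beams of light, which may cross each other freely inside the table, so the table need not inherit the topology of the graph.

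\subsection*{Related work}

Moore \cite{Mo} and Reif, Tygar and Yoshida \cite{RTY} simulated Turing machines with mirrors in three dimensions. In the plane, Adejoh, Jakoby, Mohanty and Schindelhauer obtained universality using moving walls \cite{AJMS1}, and later using idealized ABCD lenses and mirrors \cite{AJMS2}. For Reeb and Euler flows, see \cite{CMPP,CGM}.

The closest result is due to Miranda and Ramos \cite{MR}, who adapted \cite{GMP} to construct Turing complete planar billiards with fixed walls. Their table is a system of corridors that retracts onto the state graph. It has one obstacle for each independent cycle, and its boundary has singular points. They ask whether fewer obstacles can suffice. To our knowledge, no Turing complete table was known that is convex, or simply connected, or has an everywhere smooth boundary.

\subsection*{Main results}

A \emph{table} will be a bounded convex planar domain whose boundary is at least $C^2$ and has positive curvature. Tables are compared through their support functions.

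\begin{theoremIntro}\label{thm:A}
Let $f:\NN\dashrightarrow\NN$ be a partial recursive function and let $\mathcal U$ be a $C^\infty$-neighbourhood of an ellipse, for instance of a circle. There exist a $C^\infty$ table in $\mathcal U$, an interior point $F$, an open boundary arc $\Gamma$ and a computable sequence of rational numbers $v_n$ with the following properties.
\begin{enumerate}
\item The ray issued from $F$ with slope $v_n$ eventually hits $\Gamma$ if and only if $f(n)$ is defined. In that case, the first chord to hit $\Gamma$ passes through $F$, and its slope is a rational number encoding $f(n)$.
\item The billiard simulates, step by step, a Turing machine that computes $f$. The first $t$ steps take $O(t^3)$ reflections.
\end{enumerate}
\end{theoremIntro}

In Theorem \ref{thm:A}, a step takes longer when the head is far from its starting cell. This delay disappears if we settle for any finite degree of smoothness. Below, $T$ is the billiard map on oriented lines and $\Delta$ is the transition map of the machine.

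\begin{theoremIntro}\label{thm:B}
Let $M$ be a reversible Turing machine and let $2\le r<\infty$. There exist a $C^r$ table, arbitrarily $C^2$-close to the circle, and an integer $N$ such that
\[
T^N\circ\Phi=\Phi\circ\Delta
\]
on all configurations where $\Delta$ is defined, including those with infinite tapes. Here $\Phi$ is a square Cantor set encoding followed by an affine map into the space of lines.
\end{theoremIntro}

\subsection*{Sketch of the proof}

For Theorem \ref{thm:A} we start from an ellipse and store configurations in the slopes of rays through a focus, using a variant of the one-dimensional encoding of \cite{MR}. These rays converge to the major axis, which is a hyperbolic periodic orbit. A tube consists of two tiny deformations of the wall. The first makes a beam miss the focus, so that it approaches the axis and later leaves it. The second refocuses the beam. We show that such a pair realizes exactly a prescribed affine change of slope, with deformations that are exponentially small in the time spent near the axis. Infinitely many tubes therefore fit into one smooth wall.

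For Theorem \ref{thm:B} we need to prescribe a map of two variables, while each mirror is a function of one. We first realize the thickened graph approximately, in the paraxial regime around a regular polygon. We then remove the error on a thin Cantor set, one scale at a time, using that a polynomial of degree $r$ in two variables is a sum of $r+1$ polynomials in linear forms.

Several ingredients come from elsewhere. The amplification of small perturbations near a saddle, and the use of compositions of shears, belong to the theory of universal dynamics \cite{Tu,GTS}. Callis \cite{Ca} used homoclinic techniques to control finite jets along a periodic billiard orbit. Designing a pair of optical surfaces by differential equations is classical \cite{WW}, and our sum over scales follows Whitney's extension method \cite{Wh}.

\subsection*{Implications}

Take $f$ with undecidable domain in Theorem \ref{thm:A}. We obtain one smooth, almost circular table for which no algorithm decides, given a rational slope, whether the ray from $F$ ever hits $\Gamma$. Both theorems answer the question of \cite{MR}: no obstacle is needed, whatever the machine. Neither construction runs the machine, since the wall is shaped from its instructions alone.

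\section{Reversible computation}

\subsection{Turing machines as graphs}

We use Bennett's formalism, in which writing and moving are separate instructions. A machine $M$ has a finite alphabet $\cA$ with blank symbol $0$, and a finite set of states $Q$ containing an initial state $q_0$ and a halting state $q_f$. We fix $a\ge2$ and regard both $\cA$ and $Q$ as subsets of $\{0,\dots,a-1\}$.

The instructions are the edges of a finite directed graph on $Q$, and no edge leaves $q_f$. A \emph{writing edge}, labelled $(\alpha,\beta)$, applies when the scanned symbol is $\alpha$ and replaces it by $\beta$. A \emph{shifting edge}, labelled $\pm1$, always applies and moves the head. We require:
\begin{itemize}
\item \emph{Determinism.} The edges leaving a vertex are either one shifting edge, or writing edges with distinct $\alpha$.
\item \emph{Reversibility.} The edges entering a vertex are either one shifting edge, or writing edges with distinct $\beta$.
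\end{itemize}
A \emph{configuration} is a triple $c=(q,k,t)\in Q\times\ZZ\times\cA^\ZZ$, consisting of the state, the head position and the tape. It is \emph{finite} if almost all cells are blank. Applying the relevant edge defines a partial injective map $\Delta$ on configurations. In Theorem \ref{thm:B} we follow \cite{Mo,GMP} and keep the head at $0$ by shifting the tape, so that configurations are pairs $(q,t)$.

\subsection{Partial recursive functions}

We need the following theorem of Bennett \cite{Be}, in its one-tape form \cite{MSG}.

\begin{theorem}\label{thm:bennett}
For every partial recursive $f$ there are a reversible machine and a computable sequence of finite configurations $c_n=(q_0,0,t^n)$ with the following property. If $f(n)$ is undefined, the run from $c_n$ is infinite. Otherwise it ends in the state $q_f$, with $n$ and $f(n)$ written on the tape in a fixed code.
\end{theorem}

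\section{Computation in a convex table}

\subsection{The billiard map}

Put $\mathbf e(\omega)=(\cos\omega,\sin\omega)$. A table of class $C^r$ is given by its support function $H\in C^r(\RR/2\pi\ZZ)$, subject only to $H+H''>0$. The boundary point with outer normal $\mathbf e(\omega)$ is $H\mathbf e+H'\mathbf e'$, and we say that a reflection there has \emph{normal angle} $\omega$.

Let $(\varphi,p)$ denote the line $\{\langle\cdot,\mathbf e(\varphi)\rangle=p\}$, oriented by $\mathbf e'(\varphi)$. The billiard map $T$ sends $(\varphi_1,p_1)$ to $(\varphi_2,p_2)$ when, for some $\omega$ and some $\theta\in(0,\pi)$,
\begin{equation}\label{eq:T}
\begin{aligned}
\varphi_1&=\omega-\theta,& p_1&=H(\omega)\cos\theta-H'(\omega)\sin\theta,\\
\varphi_2&=\omega+\theta,& p_2&=H(\omega)\cos\theta+H'(\omega)\sin\theta.
\end{aligned}
\end{equation}
The first row determines $(\omega,\theta)$ uniquely, because for fixed $\varphi_1$ we have $\partial_\theta p_1=-(H+H'')\sin\theta<0$. Hence \emph{a trajectory of one table is also a trajectory of any other table whose support function has the same $1$-jets at the normal angles of its reflections}.

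Equations \eqref{eq:T} say that $p_2\,d\varphi_2-p_1\,d\varphi_1=d(2H(\omega)\sin\theta)$, which is the generating function of Bialy and Mironov \cite{BM}. In particular, $T$ preserves $dp\wedge d\varphi$. Differentiating the same identity along a smooth family of tables, we find that $Y=(DT)^{-1}\dot T$ satisfies
\begin{equation}\label{eq:var}
\iota_Y(dp\wedge d\varphi)=d\bigl(2\dot H(\omega)\sin\theta\bigr),
\end{equation}
where $\omega$ and $\theta$ are regarded as functions of the incoming line.

The next definition is modelled on that of \cite{MR}.

\begin{definition}\label{def:sim}
A table \emph{simulates} $M$ if there are a continuous injective map $\Phi$ from configurations to lines and a computable delay $\tau(c)\ge1$ such that, whenever $\Delta c$ is defined,
\[
T^{\tau(c)}\Phi(c)=\Phi(\Delta c),
\]
and none of the intermediate lines lies in the image of $\Phi$. We also require that an exact description of $\Phi(c)$ can be computed from each finite configuration $c$.
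\end{definition}

\subsection{Encoding configurations in an interval}\label{sec:code}

Fix an integer $b\ge4a$. For a word $w=(w_0,\dots,w_d)$ with letters in $\{0,\dots,a-1\}$, set
\[
x_w=\sum_iw_ib^{-i},\qquad I_w=x_w+b^{-d}\bigl[0,\tfrac14\bigr],\qquad \hat I_w=x_w+b^{-d}\bigl[-\tfrac14,\tfrac12\bigr].
\]
Every infinite word beginning with $w$ has its value in $I_w$. Appending a letter to $w$ gives a subinterval of $\hat I_w$, and different letters give disjoint subintervals. Therefore $\hat I_w\cap\hat I_{w'}=\emptyset$ when $w$ and $w'$ are \emph{incomparable}, that is, when neither is a prefix of the other.

Enumerate the cells by $\sigma(k)=2k$ for $k\ge0$ and $\sigma(k)=-2k-1$ for $k<0$. Let $x(c)$ be the value of the infinite word
\[
\bigl(q,\ \underbrace{0,\dots,0}_{\sigma(k)},\ 1,\ t_0,\ t_{-1},\ t_1,\ t_{-2},\dots\bigr).
\]
The map $x$ is continuous and injective, and it is rational on finite configurations.

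A \emph{branch} consists of an edge, a head position $k$, and contents for the cells $i$ with $\sigma(i)\le\sigma(k)$, such that the edge applies. The configurations in a branch are those whose word starts with a certain prefix $w$, with last index $d=2\sigma(k)+2$. On them, $\Delta$ replaces $w$ by another prefix $\tilde w$ and leaves the rest of the word unchanged. The lengths of $w$ and $\tilde w$ differ by at most $2$. Thus
\[
x(\Delta c)=A_w(x(c)),
\]
where $A_w:\hat I_w\to\hat I_{\tilde w}$ is the increasing affine bijection, whose slope lies in $[b^{-2},b^2]$.

\begin{lemma}\label{lem:disjoint}
As the branch varies, the intervals $\hat I_w$ are pairwise disjoint, and so are the intervals $\hat I_{\tilde w}$.
\end{lemma}

\begin{proof}
Words with different states or head positions are incomparable. Two words $w$ with the same state and head position have equal length, and by determinism they coincide only if the branches do.

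Now take two words $\tilde w$ with the same state and head position. By reversibility, either both come from the same shifting edge or both come from writing edges. In either case they have equal length. If they coincide, so do the edges, since a writing edge is determined by its endpoint and by $\beta$. Then the branches coincide as well.
\end{proof}

\section{Proof of the main theorem}

After a small perturbation, we may assume that the given ellipse $E$ is not a circle. We place the origin at a focus $F$, with the major axis horizontal, and write $H_E$ and $T_E$ for the support function and the billiard map. Let $\ell(v)$ be the line through $F$ oriented by $(1,v)$. Denote by $\omega_0(v)$ and $\omega_1(v)$ the normal angles of $E$ at the initial and final points of the chord $\ell(v)$. Both functions have non-vanishing derivative.

\subsection{Focal trajectories}

We recall some classical facts (see \cite[Chapter 4]{Ta}). A line through one focus is reflected to a line through the other, and its orbit tends to the major axis in both time directions. The major axis is a hyperbolic orbit of period two. Let $O$ be one of its two points in the space of lines. The two pencils of focal lines are transverse $T_E^2$-invariant curves through $O$, so near $O$ they are its stable and unstable manifolds.

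Let $B_iB_{i+1}$ be the chord $T_E^i\ell(1)$, for $i\in\ZZ$. The points $B_i$ accumulate only at the two ends of the major axis, and they differ from these ends. They are also pairwise distinct. Indeed, only two focal trajectories pass through a point of $E$, and each is the reverse of the other. A coincidence would therefore make the orbit periodic or give it an orthogonal reflection, and for focal lines this happens only on the axis.

Consequently, we can fix disjoint closed intervals $J_0$ and $J_1$, with $\omega_0(1)$ and $\omega_1(1)$ in their interiors, that contain the normal angle of no other $B_i$ and of neither end of the axis.

By a theorem of Moser \cite{Ms}, an analytic area-preserving map has, near a hyperbolic fixed point, analytic coordinates in which it reads
\[
(X,Y)\longmapsto\bigl(X/\nu(XY),\ \nu(XY)\,Y\bigr),\qquad|\nu(0)|>1 .
\]
We apply this to $T_E^2$ at $O$, in a box $U=\{|X|,|Y|<\rho\}$. We take $\rho$ so small that $\nu$ is holomorphic with $|\nu|\ge\mu>1$ on the closed complex disc of radius $\rho^2$, and that the chords in $U\cup T_EU$ have their endpoints at normal angles outside $J_0\cup J_1$.

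\begin{lemma}\label{lem:passage}
For $m\ge1$ there are functions $\xi_m,\eta_m$ on $U$, which are $O(\mu^{-m})$ in every $C^r$ norm on compact subsets, with the following property. If two points $(X,Y),(\tilde X,\tilde Y)\in U$ satisfy
\begin{equation}\label{eq:match}
Y=\eta_m(X,\tilde Y),\qquad\tilde X=\xi_m(X,\tilde Y),
\end{equation}
then $T_E^{2m}(X,Y)=(\tilde X,\tilde Y)$, and the intermediate even iterates stay in $U$.
\end{lemma}

\begin{proof}
Let $X,\tilde Y$ be complex, with $|X|,|\tilde Y|<\rho$. By Rouch\'e's theorem, the equation $\zeta=X\tilde Y\nu(\zeta)^{-m}$ has a unique solution with $|\zeta|<\rho^2$. It is holomorphic in $(X,\tilde Y)$ and real for real data. Put $\xi_m=X\nu(\zeta)^{-m}$ and $\eta_m=\tilde Y\nu(\zeta)^{-m}$. Cauchy's estimates give the bounds. If \eqref{eq:match} holds, then $XY=\zeta$, and the $i$-th iterate of $(X,Y)$ under $T_E^2$ is $(X\nu(\zeta)^{-i},\tilde Y\nu(\zeta)^{i-m})$ for $0\le i\le m$.
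\end{proof}

Since $T_E$ exchanges the two points of the periodic orbit, we can fix $i_+,i_-\ge1$ such that
\[
T_E^{i_+}\ell(1)\in U\cap\{Y=0\},\qquad T_E^{-i_-}\ell(1)\in U\cap\{X=0\}.
\]

\subsection{The basic tube}

From now on, $O(\mu^{-m})$ denotes a bound in every $C^r$ norm, with constants depending only on $r$, $E$ and $b$.

\begin{proposition}\label{prop:tube}
There are a closed interval $V$ around $1$, with $\omega_i(V)\subset\operatorname{int}J_i$ for $i=0,1$, and an integer $m_0$ with the following property. Let $I\subset V$ be a closed interval, let $A:I\to V$ be affine with slope in $[b^{-2},b^2]$, and let $m\ge m_0$. Then there are smooth functions on $I$,
\[
\omega=\omega_1+O(\mu^{-m}),\qquad\tilde\omega=\omega_0\circ A+O(\mu^{-m}),\qquad g,\tilde g=O(\mu^{-m}),
\]
such that the following holds. Suppose that $H_E+\kappa$ is a table with $\operatorname{supp}\kappa\subset J_0\cup J_1$, and that $\kappa\circ\omega=g$ and $\kappa\circ\tilde\omega=\tilde g$ near an interior point $v$ of $I$. Then
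\[
T^{2m+i_++i_-}\,\ell(v)=\ell(Av).
\]
The first of these reflections has normal angle $\omega(v)$, the last has normal angle $\tilde\omega(v)$, and all the others have normal angles outside $J_0\cup J_1$.
\end{proposition}

\begin{proof}
We first treat $\omega$ and $g$ as independent variables near $\omega_1(1)$ and $0$. Write $\ell(v)=(\varphi,0)$ and $\theta=\omega-\varphi$, and define
\[
\ell^+=\bigl(\omega+\theta,\ 2(H_E(\omega)+g)\cos\theta\bigr),\qquad
G=(H_E(\omega)+g)\cot\theta-H_E'(\omega).
\]
By \eqref{eq:T}, a table with $\kappa(\omega)=g$ and $\kappa'(\omega)=G$ reflects $\ell(v)$ to $\ell^+$. At $(\omega,g)=(\omega_1(v),0)$ we have $G=0$ and $\ell^+=T_E\ell(v)$.

At such a point, $\partial_\omega\ell^+=2(1,H_E'\cos\theta-H_E\sin\theta)$ is an infinitesimal rotation of $\ell^+$ about the point of reflection. That point is not a focus, so this vector is transverse to the focal pencil containing $\ell^+$. Hence, if we write $T_E^{i_+-1}\ell^+=(X,Y)$, then
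\[
Y=0,\qquad\partial_\omega Y\ne0\qquad\text{at }(\omega,g)=(\omega_1(v),0).
\]

Reversing time, we define in the same way a line $\ell^-$ and a number $\tilde G$, depending on $(\tilde v,\tilde\omega,\tilde g)$, such that a table with $\kappa(\tilde\omega)=\tilde g$ and $\kappa'(\tilde\omega)=\tilde G$ reflects $\ell^-$ to $\ell(\tilde v)$. Writing $T_E^{1-i_-}\ell^-=(\tilde X,\tilde Y)$, we have $\tilde G=\tilde X=0$ and $\partial_{\tilde\omega}\tilde X\ne0$ at $(\tilde\omega,\tilde g)=(\omega_0(\tilde v),0)$.

Now impose \eqref{eq:match}, allowing $m=\infty$ with $\xi_\infty=\eta_\infty=0$. Put $\gamma=(g,\tilde g)$. For large $m$, the implicit function theorem solves these two equations as
\[
(\omega,\tilde\omega)=\Psi_m(v,\tilde v,\gamma)
\]
on a set $V\times V\times\{|\gamma|\le\gamma_0\}$ independent of $m$. Moreover,
\[
\Psi_m=\Psi_\infty+O(\mu^{-m}),\qquad\Psi_\infty(v,\tilde v,0)=(\omega_1(v),\omega_0(\tilde v)).
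\]
By Lemma \ref{lem:passage}, $T_E^{2m+i_++i_--2}\ell^+=\ell^-$. These reflections occur near $B_2,\dots,B_{i_+}$, near the ends of the axis, or near $B_{1-i_-},\dots,B_{-1}$. If $V$ and $\gamma_0$ are small and $m$ is large, they all avoid $J_0\cup J_1$.

It remains to make the required slopes $G,\tilde G$ agree with the derivatives of the required heights $g,\tilde g$. Set $\tilde v=Av$ and let $\gamma$ depend on $v$. The conditions $g'=G\omega'$ and $\tilde g'=\tilde G\tilde\omega'$ read
\[
\gamma'=\mathcal G_m\bigl(\partial_v\Psi_m+A'\,\partial_{\tilde v}\Psi_m+\partial_\gamma\Psi_m\,\gamma'\bigr),
\]
where $\mathcal G_m=\operatorname{diag}(G,\tilde G)$ is evaluated at $\Psi_m$. The matrix $\mathcal G_\infty$ vanishes at $\gamma=0$. After decreasing $\gamma_0$, the system can therefore be written as $\gamma'=Z_m(v,\gamma)$, where
\[
Z_m=Z_\infty+O(\mu^{-m}),\qquad Z_\infty(v,0)=0,
\]
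and all bounds are uniform in $I$ and $A$. Take the solution that vanishes at the left endpoint of $I$. By Gronwall's inequality, for large $m$ it exists on all of $I$ and $|\gamma|\le C\mu^{-m}$. Differentiating the equation repeatedly gives $\gamma=O(\mu^{-m})$.

The functions $(\omega,\tilde\omega)=\Psi_m(v,Av,\gamma(v))$ then have the stated form. In particular, $\omega'$ and $\tilde\omega'$ do not vanish. So $\kappa\circ\omega=g$ near $v$ implies $\kappa'(\omega(v))=G$, and likewise $\kappa'(\tilde\omega(v))=\tilde G$. The trajectory from $\ell(v)$ through $\ell^+$ and $\ell^-$ to $\ell(Av)$ is thus a trajectory of $H_E+\kappa$.
\end{proof}

\subsection{Thickening the graph}

Let $M$ be given by Theorem \ref{thm:bennett}. Choose a rational $\varepsilon>0$ with $1+\varepsilon[-1,a]\subset V$, and identify $x$ with $v=1+\varepsilon x$. The intervals of Section \ref{sec:code} then lie in $V$. We set
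\[
\Phi(c)=\ell(1+\varepsilon x(c)).
\]

Let $m_1\ge m_0$ be a large integer. For each branch, with prefix $w$ and head position $k$, apply Proposition \ref{prop:tube} to $A_w$ on $\hat I_w$, with
\[
m=m_1+\sigma(k)^2.
\]
Recall that $d=2\sigma(k)+2$. If $m_1$ is large, the ratio $\mu^{-m}/b^{-d}$ is uniformly small over all branches. Hence there is a cutoff function $\chi_w$ supported in $\omega(\hat I_w)\cap\omega_1(\hat I_w)$, equal to $1$ near $\omega(I_w)$, with $\|\chi_w\|_{C^r}\le C_rb^{dr}$. Here and below the constants may depend on $\varepsilon$. We define the \emph{departure mirror} of the branch as
\[
\kappa_w=\chi_w\cdot(g\circ\omega^{-1}).
\]
The \emph{arrival mirror} $\tilde\kappa_w$ is defined in the same way from $\tilde g$ and $\tilde\omega$, and it is supported in $\omega_0(\hat I_{\tilde w})$. Both satisfy
\[
\|\kappa_w\|_{C^r},\ \|\tilde\kappa_w\|_{C^r}\le C_r\,\mu^{-m_1}\,b^{(2\sigma(k)+2)r}\mu^{-\sigma(k)^2}.
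\]

By Lemma \ref{lem:disjoint}, all these mirrors have pairwise disjoint supports. There are finitely many branches for each $k$, and for each $r$ the bound above tends to $0$ as $|k|\to\infty$. Therefore
\[
\kappa=\sum_w(\kappa_w+\tilde\kappa_w)
\]
converges in every $C^r$, and $\|\kappa\|_{C^r}\le C_r'\mu^{-m_1}$. For large $m_1$, the function $H_E+\kappa$ defines a $C^\infty$ table in $\mathcal U$ that contains $F$.

If $c$ belongs to the branch $w$, then $x(c)\in I_w$, and Proposition \ref{prop:tube} gives
\[
T^{\tau(c)}\Phi(c)=\Phi(\Delta c),\qquad\tau(c)=2m_1+2\sigma(k)^2+i_++i_- .
\]
If no edge applies to $c$, then $x(c)$ lies in no $\hat I_w$, so $\Phi(c)$ is reflected as in the ellipse. In both cases the next reflection of $\Phi(c)$ has normal angle in $J_1$. This fails for the intermediate lines of a tube, so the table simulates $M$ in the sense of Definition \ref{def:sim}. During the first $t$ steps from $c_n$ we have $\sigma(k)\le2t$, which proves (2).

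Finally, let $v_n=1+\varepsilon x(c_n)$, and let $\Gamma$ be the arc with normal angles in $\omega_1(\operatorname{int}\hat I_{(q_f)})$. As long as the machine has not halted, every reflection in $J_1$ takes place in some $\omega_1(\hat I_w)$, where $w$ begins with a state other than $q_f$. Such reflections miss $\Gamma$. If the machine reaches a halting configuration $c$, then $\Phi(c)$ hits $\Gamma$, and the base $b$ digits of $x(c)$ display the final tape. This proves (1) and completes the proof of Theorem \ref{thm:A}. \qed

\section{Computation in real time}

We now prove Theorem \ref{thm:B}. Given $M$ and $r\ge2$, put
\[
\cJ=\{a,\dots,a+r\},\qquad\lambda_j(x,y)=x+jy,\qquad B=a(a+r+1),\qquad b=10B.
\]
Let $\Lambda\subset\RR^2$ be the set of points $\sum_{i\ge0}d_ib^{-i}$ with $d_i\in\{0,\dots,a-1\}^2$. The reason for these choices is that
\begin{equation}\label{eq:thin}
1\le|\lambda_j(d-d')|\le B\qquad\text{for }j\in\cJ\text{ and distinct }d,d'\in\{0,\dots,a-1\}^2 .
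\end{equation}
We encode the configuration $(q,t)$ by the point
\[
z(q,t)=\Bigl(q+\sum_{i\ge0}t_ib^{-i-1},\ \sum_{i\ge1}t_{-i}b^{-i}\Bigr)\in\Lambda .
\]

\subsection{Thickening by shears}

A \emph{shear} is a map $(x,y)\mapsto(x,y+G(x))$, denoted by $\sV_G$, or a map $(x,y)\mapsto(x+G(y),y)$, where $G$ is smooth. We also write $\sW(x,y)=(x+y,y)$.

\begin{lemma}\label{lem:shears}
There is a map $S=\sV_{G_m}\sW\cdots\sV_{G_1}\sW$, with $G_1=\dots=G_{a+r}=0$, such that $S(z(c))=z(\Delta c)$ whenever $\Delta c$ is defined.
\end{lemma}

\begin{proof}
Assign to each state $q$ the square $[q,q+\frac12]\times[0,\frac12]$, and let $K_\alpha=[\frac\alpha b,\frac{\alpha+1/2}b]$. In coordinates relative to the squares, a writing edge acts by translating $K_\alpha\times[0,\frac12]$ to $K_\beta\times[0,\frac12]$. A shifting edge acts by the maps
\[
K_\alpha\times[0,\tfrac12]\to[0,\tfrac12]\times K_\alpha,\qquad(x,y)\mapsto\Bigl(bx-\alpha,\frac{y+\alpha}b\Bigr),
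\]
or by their inverses. We obtain finitely many affine maps $A_i:R_i\to R_i'$ between rectangles, with linear parts $\operatorname{diag}(s_i,1/s_i)$. By determinism, the $R_i$ are disjoint and their projections to the $x$-axis are pairwise equal or disjoint. By reversibility, the same is true of the $R_i'$.

Let $D$ be large. A vertical shear that is constant on each $x$-projection makes the $y$-projections of the $R_i$ disjoint. A horizontal shear and a vertical shear then translate each $R_i$ so that its centre becomes $(iD,iD)$. The same can be done for the $R_i'$. In this position, the identity
\[
\begin{pmatrix}s&0\\0&1/s\end{pmatrix}=
\begin{pmatrix}1&s-s^2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1/s&1\end{pmatrix}
\begin{pmatrix}1&s-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\]
can be applied about all the centres at once with four shears, because for large $D$ both projections of the pieces remain disjoint throughout. Hence some composition $S$ of shears equals $A_i$ on each $R_i$.

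To put $S$ in the required form, consider the semigroup generated by the maps $\sV_G\sW$. It contains $\sW$. Since $(\sV_{-x}\sW)^6=\mathrm{id}$, it also contains $\sV_G=(\sV_{G-x}\sW)(\sV_{-x}\sW)^5$ and $\sW^{-1}=(\sV_{-x}\sW)^5\sV_{-x}$. It therefore contains the quarter turn $\sV_{-x}\sW\sV_{-x}$, and hence all shears. Now write $S=(S\sW^{-a-r})\sW^{a+r}$.
\end{proof}

\subsection{The paraxial approximation}

Let $\mathcal P$ be the space of tuples $P=(P_j)_{j\in\cJ}$ of polynomials of degree at most $r$, with a fixed norm, and put $P_j=0$ for $j\notin\cJ$. Let $\Omega$ be a closed disc containing $\Lambda$ in its interior. The \emph{model} is the family of maps obtained from $S$ by replacing each $G_j$ by $G_j+P_j'$. We consider it for $|P|\le1$, on $\Omega$.

Fix a compactly supported function $\beta$ that equals $1$ near all the abscissas visited by the model. Put
\[
\kappa_j(u)=\beta(u)\Bigl(P_j(u)+\int_0^uG_j\Bigr).
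\]
For a large integer $L$ and a small rational $h>0$, let $N=mL$ and $\theta_0=\pi/N$, and consider the support function
\begin{equation}\label{eq:H}
H(\omega)=1-\frac{h^2}{4L}\sum_{j=1}^m\kappa_j\Bigl(\frac{\omega-(2jL-1)\theta_0}h\Bigr).
\end{equation}
This is the unit circle with a small mirror at every $L$-th vertex of an inscribed regular $N$-gon. For small $h$ the mirrors are disjoint and $\|H-1\|_{C^2}=O(1/L)$. Near the $i$-th side of the polygon we use the coordinates $(x,y)$ given by
\begin{equation}\label{eq:chart}
\varphi=2i\theta_0+hx,\qquad p=\cos\theta_0-\frac{h\sin\theta_0}{2L}\,y .
\end{equation}

Let $T_P$ be the map $T^N$ in the chart $i=0$. It preserves area. For the reflection number $jL$ of the trajectory of $z$, write $\omega=(2jL-1)\theta_0+h\,u_j(P,z)$ and $w_j(P,z)=\sin\theta/\sin\theta_0$. In the model, we let $u_j$ be the abscissa at which the $j$-th vertical shear acts, and we put $w_j=1$. For $P=0$ the model has $T_0=S$ and $u_j=\lambda_j$ for $j\in\cJ$.

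We call $(L,h)$ \emph{$\gamma$-accurate} if $T_P$, $u_j$ and $w_j$, as functions of $(P,z)$, are within $\gamma$ of their model values in $C^{r+2}$.

\begin{lemma}\label{lem:parax}
Let $\gamma>0$. If $L$ is large, and $h$ is small depending on $L$, then $(L,h)$ is $\gamma$-accurate. Moreover, if $X_K=(-\partial_yK,\partial_xK)$, then
\begin{equation}\label{eq:var2}
\dot T_P=DT_P\cdot X_K,\qquad K=\sum_{j\in\cJ}w_j\,\dot P_j(u_j).
\end{equation}
\end{lemma}

\begin{proof}
Write the normal angle of the $i$-th reflection as $(2i-1)\theta_0+hu$, and substitute \eqref{eq:H} and \eqref{eq:chart} in \eqref{eq:T}. This gives $\theta=\theta_0+h(x_2-x_1)/2$ and
\[
u=\frac{x_1+x_2}2,\qquad y_2-y_1=\kappa'(u)\frac{\sin\theta}{\sin\theta_0},\qquad x_2-x_1=\frac{y_1+y_2}{2L}+O(h).
\]
Here $\kappa=\kappa_j$ if $i=jL$, and $\kappa=0$ otherwise. For fixed $L$, the remainder is $h$ times a smooth function of all the variables. For large $L$ these equations have a unique solution at $h=0$, and it continues smoothly to small $h$.

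At $h=0$, a reflection with $\kappa=0$ is the map $(x,y)\mapsto(x+y/L,y)$, and the reflection number $jL$ is $\sV_{\kappa_j'}+O(1/L)$ in every $C^s$ norm. So the $j$-th block of $L$ reflections tends to $\sV_{\kappa_j'}\sW$ as $L\to\infty$. This proves the first claim.

In the coordinates \eqref{eq:chart}, formula \eqref{eq:var} says that the variation of the reflection number $jL$ has Hamiltonian $w_j\dot P_j(u_j)$. Pulling back by the preceding reflections, which preserve area, and summing over $j$ gives \eqref{eq:var2}.
\end{proof}

\subsection{Removing the error on the Cantor set}

We measure the error $F_P=S^{-1}\circ T_P-\mathrm{id}$ at the point $z$ and the scale $\delta$ by
\[
[F_P]_{z,\delta}=\max_{|\alpha|\le r-1}\delta^{|\alpha|}\,|\partial^\alpha F_P(z)| .
\]

\begin{lemma}\label{lem:step}
For every $C_1$ there is a constant $C$ such that the following holds for all sufficiently small $\gamma$. Let $(L,h)$ be $\gamma$-accurate, and let $|P|\le\gamma$, $0<\delta\le\gamma$ and $z\in\Lambda$. Assume that $[F_P]_{z,\delta}\le C_1\delta^{r-1/2}$. Then there are polynomials $\Pi_j$, of degree at most $r$ and with coefficients bounded by $C$, such that the correction
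\[
\hat P_j(u)=\delta^{r+1/2}\,\Pi_j\Bigl(\frac{u-u_j(P,z)}\delta\Bigr),\qquad j\in\cJ,
\]
satisfies $|\hat P|\le C\delta^{1/2}$ and
\[
[F_{P+\hat P}]_{z,\delta}\le\delta^{r-1/2},\qquad|u_j(P+\hat P,z)-u_j(P,z)|\le C\delta^{r-1/2}.
\]
\end{lemma}

\begin{proof}
The implied constants below may depend on $C_1$, but not on $\gamma$, $\delta$, $L$ or $h$. Put
\[
f^0(Z)=\delta^{1/2-r}F_P(z+\delta Z).
\]
Its $(r-1)$-jet at $0$ is $O(1)$. Since $\mathrm{id}+F_P$ preserves area,
\[
\operatorname{div}f^0=-\delta^{r-3/2}\det Df^0 .
\]
So the Taylor polynomial of $f^0$ of degree $r-1$ has divergence $O(\delta^{1/2})$. It therefore equals $X_{K_0}+O(\delta^{1/2})$ for a polynomial $K_0$ of degree at most $r$ with bounded coefficients.

By the Vandermonde determinant, the powers $\lambda_j^s$ with $j\in\cJ$ span the homogeneous polynomials of degree $s$, for each $s\le r$. Hence we can choose bounded polynomials $\Pi_j$ with
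\[
\sum_{j\in\cJ}\Pi_j\circ\lambda_j=-K_0 .
\]
Then $|\hat P|=O(\delta^{1/2})$. Put $P^s=P+s\hat P$ for $0\le s\le1$, so that $|P^s|=O(\gamma^{1/2})$.

We first control the points of reflection. By \eqref{eq:T}, the derivative $\partial_su_j(P^s,z)$ depends on $\hat P$ only through the $1$-jets of the $\hat P_i$ at the points $u_i(P^s,z)$. Replacing each $\hat P_i$ by the affine function with the same jet, and using the uniform bound on $\partial_Pu_j$, we see that this derivative is bounded by a constant times these jets. They are $O(\delta^{r-1/2})$ as long as every $u_i(P^s,z)$ stays within $\delta$ of $u_i(P,z)$. Since $r-\frac12>1$, a continuity argument gives
\[
|u_j(P^s,z)-u_j(P,z)|=O(\delta^{r-1/2})\qquad\text{for all }s\in[0,1].
\]
Together with accuracy, this shows that the function
\[
U_j^s(Z)=\frac{u_j(P^s,z+\delta Z)-u_j(P,z)}\delta
\]
has the same $r$-jet at $0$ as $\lambda_j$, up to $O(\gamma^{1/2})$.

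Now put $f^s(Z)=\delta^{1/2-r}F_{P^s}(z+\delta Z)$. By \eqref{eq:var2},
\[
\partial_sf^s=\bigl(I+DF_{P^s}(z+\delta Z)\bigr)X_{K^s}(Z),\qquad K^s(Z)=\sum_{j\in\cJ}w_j(P^s,z+\delta Z)\,\Pi_j(U_j^s(Z)).
\]
Both $F_{P^s}$ and $w_j-1$ are $O(\gamma^{1/2})$ in $C^r$. So the $(r-1)$-jet of $\partial_sf^s$ at $0$ is $-X_{K_0}+O(\gamma^{1/2})$. Integrating in $s$, the $(r-1)$-jet of $f^1$ is $O(\gamma^{1/2})$, which is at most $1$ for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\delta_n=b^{-n}$, and let $\Lambda_n\subset\Lambda$ be the finite set of points with $d_i=0$ for $i>n$. Each $z\in\Lambda_n$ has a \emph{parent} $z^-\in\Lambda_{n-1}$, obtained by erasing $d_n$. For $1$-accurate parameters and $|P|\le1$, the maps $F_P$ are uniformly bounded in $C^r$. By Taylor's formula there is a constant $C_1$ such that
\begin{equation}\label{eq:child}
[F_P]_{z^-,\delta_{n-1}}\le\delta_{n-1}^{r-1/2}\quad\Longrightarrow\quad[F_P]_{z,\delta_n}\le C_1\delta_n^{r-1/2}.
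\end{equation}

We choose the parameters in the following order. First take $C$ and a small $\gamma$ from Lemma \ref{lem:step}. Next take $n_0$ so large that $\delta_{n_0}\le\gamma$ and $C\sum_{n>n_0}\delta_n^{1/2}\le\gamma$. Finally take $(L,h)$ to be $\gamma$-accurate, and so accurate that
\[
[F_0]_{z,\delta_{n_0}}\le\delta_{n_0}^{r-1/2},\qquad|u_j(0,z)-\lambda_j(z)|\le\delta_{n_0}/20
\]
for all $z\in\Lambda$ and $j\in\cJ$. Here $L$ may be as large as we wish.

\emph{The corrections.} Set $P^z=0$ for $z\in\Lambda_{n_0}$. For $n>n_0$ and $z\in\Lambda_n$, apply \eqref{eq:child} and Lemma \ref{lem:step} to $P^{z^-}$, at the point $z$ and the scale $\delta_n$. Call the correction $\hat P^z$, and put $P^z=P^{z^-}+\hat P^z$. (The level $n$ is part of the label $z$.) By induction,
\begin{equation}\label{eq:inv}
|P^z|\le\gamma,\qquad[F_{P^z}]_{z,\delta_n}\le\delta_n^{r-1/2}.
\end{equation}

\emph{The supports.} Fix $j\in\cJ$ and write $u(z)=u_j(P^z,z)$. Let $I(z)$ and $I'(z)$ be the closed intervals centred at $u(z)$ with radii $\delta_n/3$ and $\delta_n/4$. We have $D_zu_j=\lambda_j+O(\gamma)$ for $|P|\le\gamma$. Combining this with the last estimate of Lemma \ref{lem:step}, for small $\gamma$ we get
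\[
|u(z)-u(z^-)-\lambda_j(z-z^-)|\le\delta_n/10 .
\]
By \eqref{eq:thin}, distinct points with the same parent have centres at least $\frac45\delta_n$ apart, so their intervals $I(z)$ are disjoint. Also $I(z)\subset I'(z^-)$, because $(B+1)\delta_n\le\delta_{n-1}/4$.

At the initial level, \eqref{eq:thin} shows that the values of $\lambda_j$ on $\Lambda_{n_0}$ are at least $(1-\frac B{b-1})\delta_{n_0}\ge\frac45\delta_{n_0}$ apart. The intervals $I(z)$ are therefore disjoint at level $n_0$, and by induction at every level.

\emph{The table.} Let $\chi_z$ be a translated and rescaled copy of a fixed bump function, supported in $I(z)$ and equal to $1$ on $I'(z)$. For $j\in\cJ$, define
\[
\kappa_j=\sum_{n>n_0}\ \sum_{z\in\Lambda_n}\chi_z\,\hat P_j^z .
\]
By the form of the corrections, each term of level $n$ has $C^r$ norm $O(\delta_n^{1/2})$. The terms of one level have disjoint supports. So the series converges in $C^r$, with a bound independent of $L$ and $h$. Insert these functions in \eqref{eq:H}, leaving $\kappa_j$ unchanged for $j\notin\cJ$. We obtain a $C^r$ table with $\|H-1\|_{C^2}=O(1/L)$.

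\emph{The dynamics.} Let $z\in\Lambda$, with truncations $z_n\in\Lambda_n$. The tuples $P^{z_n}$ converge to some $P^\infty$, and \eqref{eq:inv} gives $T_{P^\infty}(z)=S(z)$. The point $u_j(P^\infty,z)=\lim u(z_n)$ lies in every $I'(z_n)$. Hence only the terms indexed by the $z_n$ contribute to the $1$-jet of $\kappa_j$ at that point, and they add up to the $1$-jet of $P_j^\infty$.

It follows that the first $N$ reflections of $z$ in the table with parameter $P^\infty$ are also reflections in the final table. Thus $T^N=S$ on $\Lambda$, in the chart \eqref{eq:chart} with $i=0$. Let $\Phi(c)$ be the line with coordinates $z(c)$ in that chart. Lemma \ref{lem:shears} gives $T^N\circ\Phi=\Phi\circ\Delta$.
\end{proof}

This is again a simulation in the sense of Definition \ref{def:sim}, now with constant delay. The intermediate lines stay near the other sides of the polygon, and for a finite configuration $\varphi$ is rational and $p$ is algebraic.

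\section{Conclusions}

Convexity, smoothness and closeness to an integrable table do not prevent a billiard from computing. The thickened graph of \cite{GMP} is still present in our tables, but it sits in the space of rays, and only small ripples of the wall reveal it.

Our results leave two questions open. First, we have not obtained $C^\infty$ regularity and bounded delay at the same time. The proof of Theorem \ref{thm:B} needs one more mirror for each additional derivative, and we do not know whether this is unavoidable. Second, both constructions use infinitely many compactly supported corrections. They say nothing about real-analytic tables, nor about planar tables bounded by finitely many algebraic arcs, which are the closest to the ray tracing problem of \cite{RTY}.

\end{document}
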